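\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title{On Drawings of Graphs with Two Bends per Edge\\ and Right or Rational Crossing Angles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We determine the edge density of graphs drawn with two bends per edge and crossing angles that are multiples of $\pi/k$, for every $k\geq 2$. Such a graph on $n\geq 3$ vertices has at most $5kn-6k$ edges, and at most $(4k+1)n-4k-2$ edges if it is triangle-free. Both bounds are attained up to $O(\sqrt{n})$. For right-angle crossings we sharpen them to $10n-14$ and $9n-12$. The bound $10n-14$ improves on T\'oth's $20n-24$ and is optimal up to an additive constant. Our bipartite construction also shows that some 2-bend RAC graphs have no 2-bend drawing with axis-parallel crossings.
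\end{abstract}

\section{Introduction}
\label{sec:intro}

In a \textbf{RAC$_b$ drawing} of a graph, each edge is a polyline with at most $b$ bends and all crossing angles are right. A graph with such a drawing is a \textbf{RAC$_b$ graph}. The notion goes back to Didimo et al.~\cite{DEL}, who showed that three bends suffice for all graphs, whereas a RAC$_0$ graph on $n\geq 4$ vertices has at most $4n-10$ edges. For RAC$_1$ graphs the maximum is $5.5n-O(1)$~\cite{ABFK}.

For RAC$_2$ graphs, Arikushi et al.~\cite{AFKMT} obtained the upper bound $74.2n$, and T\'oth~\cite{Toth} lowered it to $20n-24$. Angelini et al.~\cite{ap} found infinitely many RAC$_2$ graphs with $10n-46$ edges, and conjectured that $10n-O(1)$ is the maximum. Upper bounds of this form have appeared under additional hypotheses: $10n-12$ if all crossing segments are axis-parallel~\cite{ap}, and $10n-19$ if the drawing is non-homotopic~\cite{density}. Our first result holds for all drawings.

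\begin{theorem}\label{thm:rac}
A RAC$_2$ graph with $n\geq 3$ vertices has at most $10n-14$ edges. If it is triangle-free, then it has at most $9n-12$ edges.
\end{theorem}

The method is not confined to right angles. For an integer $k\geq 2$, a \textbf{$\frac{\pi}{k}$-drawing} is a drawing with at most two bends per edge in which every crossing angle is a multiple of $\pi/k$. The slopes of the segments are not prescribed, and $k=2$ gives the RAC$_2$ drawings.

\begin{theorem}\label{thm:main}
Let $k\geq 2$ and $n\geq 3$.
\begin{enumerate}
\item[(a)] An $n$-vertex graph with a $\frac{\pi}{k}$-drawing has at most $5kn-6k$ edges. If it is triangle-free, then it has at most $(4k+1)n-4k-2$ edges.
\item[(b)] For fixed $k$, there are $n$-vertex graphs with a $\frac{\pi}{k}$-drawing and $5kn-O(\sqrt{n})$ edges, and bipartite ones with $(4k+1)n-O(\sqrt{n})$ edges.
\end{enumerate}
\end{theorem}

In particular, the coefficient $9$ in Theorem~\ref{thm:rac} is optimal. This answers the question of Angelini et al.~\cite{ap} whether axis-parallel crossings restrict the class of RAC$_2$ graphs. As they observed, if all crossing segments are axis-parallel, then at most $4n$ edges start or end with an axis-parallel segment, and the other edges form two planar graphs. A bipartite graph drawn in this way has at most $4n+2(2n-4)=8n-8$ edges, so our bipartite graphs have no such drawing when $n$ is large.

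For arbitrary sets of crossing angles, the density is no longer linear in the number of angles.

\begin{theorem}\label{thm:angles}
For every $k\geq 2$, some graph with $n=k^k$ vertices and $\binom{k}{2}n$ edges has a drawing with two bends per edge and fewer than $3k/2$ distinct crossing angles.
\end{theorem}

\paragraph{Related Results and Open Problems.}
Ackerman et al.~\cite{AFT} bounded the number of edges in 2-bend drawings by $385n$ when all crossings have the same angle, and by $O(n)$ for any fixed finite set of angles. For the angle $60^\circ$, Theorem~\ref{thm:main} replaces $385n$ by $15n-18$, with an optimal coefficient. Theorem~\ref{thm:angles} shows that the constant in their second bound must grow at least quadratically with the number of angles. Bipartite RAC$_0$ graphs were studied in~\cite{bip}.

Our proofs build on three earlier ideas: the blocks of Arikushi et al.~\cite{AFKMT}, the angle potential of T\'oth~\cite{Toth}, and the count of Angelini et al.~\cite{ap} recalled above. Without prescribed slopes, a vertex can start crossed segments in more than $2k$ directions, and that count breaks down. We pay for the excess with arcs, called walls, that can be added to all $k$ planar subgraphs at once.

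We do not determine the exact maximum for RAC$_2$ graphs: a gap remains between $10n-46$ and $10n-14$. For non-homotopic drawings, the bound $10n-19$ of Kaufmann et al.~\cite{density} is still the stronger one. We also leave open whether the terms $O(\sqrt n)$ in Theorem~\ref{thm:main}(b) can always be replaced by $O(1)$.

\section{Blocks and Their Boundary Walks}
\label{sec:tech}

All graphs are simple unless called multigraphs. In a drawing, an edge is a simple polygonal arc that avoids all vertices other than its endpoints. A common point of two edges is a common endpoint or a crossing, and a crossing lies in the relative interior of a segment of each edge. More than two edges may pass through a crossing.

Let $G=(V,E)$ be a $\frac{\pi}{k}$-drawing with $n$ vertices and at least one crossing. Write $E_\times$ for the set of crossed edges, and $E_0=E\setminus E_\times$. By placing straight bends away from the crossings, we may assume that each edge consists of two \textbf{end segments} and one \textbf{middle segment}. As in~\cite{AFKMT}, two segments of edges in $E_\times$ belong to the same \textbf{block} if they are connected by a sequence of segments in which consecutive ones cross. An uncrossed segment of such an edge is a block by itself.

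A \textbf{joint} is a short open piece of an edge in $E_\times$ that contains a bend and no crossing; we fix one joint at every such bend. Let $X$ be the union of $V$ and the edges in $E_\times$, with all joints removed. The connected components of $X\setminus V$ correspond to the blocks, and we identify the two.

We view $X$ as a plane straight-line graph. Each face of a connected component of $X$, taken on its own, is bounded by one closed walk. These are the \textbf{boundary walks} of $X$; an isolated vertex has one trivial walk. A \textbf{corner} is a visit of a boundary walk to a vertex in $V$. It has an angle in $(0,2\pi]$, measured inside the face. Following~\cite{Toth}, the \textbf{potential} $\Phi$ of a walk or a face is the sum of its angles at vertices in $V$. Two vertices are \textbf{linked} if they lie on a common boundary walk. We use four parameters:
\begin{itemize}
\item $b$, the number of blocks;
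\item $\gamma$, the number of connected components of $X$;
\item $f$, the number of boundary walks with at least one corner;
\item $a$, the number of classes of the equivalence relation on $V$ generated by the linked pairs.
\end{itemize}

The first lemma adapts \cite[Section~2]{Toth} to our setting.

\begin{lemma}\label{lem:potential}
The potential of every boundary walk is a multiple of $\pi/k$. Consequently, $f\leq 2kn$.
\end{lemma}
\begin{proof}
A trivial walk has potential $2\pi$. The turning angles of any other walk sum to a multiple of $2\pi$. Traversed with its face on the left, the walk turns by $\pi-\theta$ at a corner of angle $\theta$, by a multiple of $\pi/k$ at a crossing, and by $-\pi$ at an endpoint of a joint. This gives the first claim. A walk with a corner therefore has potential at least $\pi/k$, and all potentials sum to $2\pi n$.
\end{proof}

\begin{lemma}\label{lem:euler}
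We have $2|E_\times|-b\leq f-\gamma+n-a$.
\end{lemma}
\begin{proof}
Let $C$ be a component of $X$ with $n_C$ vertices of $V$, $e_C$ end segments, $b_C$ blocks, $f_C$ walks with a corner, and $a_C$ classes. It suffices to prove
\begin{equation}\label{eq:component}
e_C-b_C\leq f_C-1+n_C-a_C,
\end{equation}
and sum over all $\gamma$ components. If $C$ is an isolated vertex, both sides are $0$. If $C$ contains no vertex of $V$, it is a single block and both sides are $-1$.

Otherwise $C$ has exactly $e_C$ corners. Place a new node in each face of $C$ that has a corner, and join it to all corners of that face by noncrossing arcs. These arcs form a plane multigraph $A$ with $n_C+f_C$ nodes, $e_C$ edges, and $a_C$ components. Around each vertex of $V\cap C$, the edges of $A$ alternate with end segments. The blocks are connected and disjoint from $A$, so every face of $A$ contains a block of $C$. Thus $A$ has at most $b_C$ faces, and Euler's formula gives $(n_C+f_C)-e_C+b_C\geq 1+a_C$. This is~\eqref{eq:component}.
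\end{proof}

Lemma~\ref{lem:potential} gives $f-\gamma\leq 2kn-1$. For right angles, the unbounded face yields a little more.

\begin{lemma}\label{lem:outer}
If $k=2$, then $f-\gamma\leq 4n-3$.
\end{lemma}
\begin{proof}
Let $\Gamma$ be a connected component of the union of the edges in $E_\times$, and let $F$ be the unbounded face of $X\cap\Gamma$. The boundary of $F$ consists of boundary walks of distinct components of $X$. Suppose that $s_1$ of these walks have a corner and $s_0$ do not, and write $\Phi(F)=\varphi\cdot\pi/2$. By Lemma~\ref{lem:potential}, $\varphi$ is an integer, $\varphi\geq s_1$, and $f\leq s_1+4n-\varphi$. Since $\gamma\geq s_0+s_1$, it is enough to show that $\varphi+s_0\geq 3$.

Let $\Omega\subset F$ be the unbounded face of $\Gamma$, and let $Z$ be the walk around it with $\Omega$ on the right. The turning angles of $Z$ sum to $2\pi$, where left turns are positive. Let $j$ be the number of joints that $Z$ traverses exactly once. A joint traversed twice contributes two opposite turning angles.

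Add all joints on $Z$ to $X\cap\Gamma$, one at a time. Each of them either connects two components or splits a face, and the former happens at most $s_0+s_1-1$ times. So $F$ is divided into $\Omega$ and $q$ further faces $P_1,\ldots,P_q$, where
\begin{equation}\label{eq:pieces}
j-q\leq s_0+s_1-1 .
\end{equation}
Each of the $j$ joints has one face $P_i$ on its left. Say that $P_i$ is incident to $j_i$ of them, and that $Z$ turns by a total of $\beta_i$ at these joints. We have $j_i\geq 1$ because $F$ is connected. Summing the turning angles around $P_i$, as in Lemma~\ref{lem:potential}, shows that $\beta_i-\Phi(P_i)$ is a multiple of $\pi/2$. Each bend turns by less than $\pi$, and so
\[
\beta_i\leq \Phi(P_i)+j_i\pi-\pi/2 .
\]

Suppose that $Z$ visits crossings $x$ times and vertices $y$ times. It turns by $-\pi/2$ at a crossing, and by $\theta-\pi$ at a vertex where $\Omega$ has angle $\theta$. Therefore
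\[
2\pi=\sum_{i=1}^q\beta_i+\Phi(\Omega)-y\pi-x\,\frac{\pi}{2}
\leq \Phi(F)+j\pi-q\,\frac{\pi}{2}-y\pi-x\,\frac{\pi}{2},
\]
which implies
\begin{equation}\label{eq:turn}
4\leq \varphi+(j-q)+(j-x-y).
\end{equation}
The $x+y$ visits cut $Z$ into $x+y$ arcs, each of which is part of one edge. If such an arc contains two of the $j$ joints, then the middle segment between them is uncrossed. That segment is a component of $X$ on the boundary of $F$, and it has no corner. Hence $j\leq x+y+s_0$. Together with \eqref{eq:pieces} and \eqref{eq:turn}, this gives
\[
5\leq\varphi+s_1+2s_0\leq 2(\varphi+s_0).
\]
As $\varphi+s_0$ is an integer, it is at least $3$.
\end{proof}

\section{Proof of the Upper Bounds}
\label{sec:upper}

We keep the notation of Section~\ref{sec:tech}, and assume that $G$ is 2-connected and $n\geq 3$. Let $p$ be the maximum number of edges in a planar subgraph of $G$.

\subsection{Coloring Along a Forest of Blocks}

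Let $K$ be the multigraph that has a node for each block and an edge for each joint, connecting the blocks of the two segments that meet there. It has $b$ nodes and $2|E_\times|$ edges. Let $c$ be its number of components. The blocks and joints of one component form a connected subset of the plane, disjoint from $V$, which we call a \textbf{cluster}. A cluster comprises at least two edges of $G$, so it is incident to at least three vertices.

Fix a maximal spanning forest $T$ of $K$. Let $D\subset E_\times$ consist of the edges that have a joint outside $T$, and put $S=E_\times\setminus D$. Since $T$ has $b-c$ edges, Lemma~\ref{lem:euler} yields
\begin{equation}\label{eq:deleted}
|D|\leq 2|E_\times|-b+c\leq f-\gamma+(n-a+c).
\end{equation}

\begin{lemma}\label{lem:color}
The set $S$ can be partitioned into $k$ crossing-free sets $S_1,\ldots,S_k$. Moreover, every simple closed curve that lies in the union of the edges of $S$ and avoids $V$ is contained in $X$.
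\end{lemma}
\begin{proof}
The segments of a block have at most $k$ slopes. Color them with $k$ colors so that different slopes get different colors; then crossing segments have different colors. Root each tree of $T$ and visit its blocks from the root down. In each non-root block, permute the colors so that the two segments at the joint to its parent have the same color. All three segments of an edge in $S$ now have the same color, and the color classes form the required partition.

A curve as in the second claim lies in the union of the blocks and the joints of $T$. As $T$ is a forest, removing any of these joints separates its two endpoints in this union. So the curve uses no joint.
\end{proof}

\subsection{Walls}

Call a loopless plane multigraph on $V$ \textbf{reduced} if each of its cycles of length two has a vertex in its interior and a vertex in its exterior. A reduced multigraph has at most $3n-6$ edges: once it is made connected by adding edges between components, all its faces have length at least three.

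A \textbf{wall system} is a reduced multigraph $W$ on $V$, with polygonal edges, that contains $E_0$ and meets the edges of $S$ only at vertices. Its edges are \textbf{walls}, and $|W|$ denotes their number. Walls need not be edges of $G$, and they may cross edges of $D$. The next two lemmas show that walls pay for the last term of~\eqref{eq:deleted}.

\begin{lemma}\label{lem:fewwalls}
Every wall system $W$ satisfies $|E_0|+|S|+|W|\leq 3n-6+(k-1)p$.
\end{lemma}
\begin{proof}
Let $S'\subset S$ be the set of edges whose endpoints are also joined by a wall. The multigraph $(S_1\setminus S')\cup W$ is reduced, so $|S_1\setminus S'|+|W|\leq 3n-6$. The subgraph of $G$ with edge set $S_2\cup S'\cup E_0$ is planar, because each edge of $S'$ can be redrawn along a wall. It has at most $p$ edges, and so does each of $S_3,\ldots,S_k$. Add these $k$ inequalities.
\end{proof}

\begin{lemma}\label{lem:manywalls}
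There is a wall system $W$ with $|W|\geq n-a+c-1$.
\end{lemma}
\begin{proof}
We construct a wall system with at least $c$ faces and at most $a$ components. The bound then follows from Euler's formula.

\paragraph{Faces.}
The set $E_0$ is a wall system. Extend it to a wall system $W_0$ that is maximal among those meeting the edges of $E_\times$ only at vertices. Every cluster lies in a face of $W_0$. We claim that different clusters lie in different faces.

If not, some face $Q$ of the arrangement $E_\times\cup W_0$ has two clusters $\Gamma\neq\Gamma'$ on its boundary. Since $G$ is connected, $Q$ is bounded by a single closed walk. The visits to $V$ cut this walk into pieces, each of which is a wall or belongs to one cluster. Take a piece in $\Gamma$, with endpoints $u,v\in V$, and draw an arc $\sigma$ from $u$ to $v$ inside $Q$, close to this piece. It splits $Q$ into two parts, one adjacent to $\Gamma$ and the other adjacent to $\Gamma'$.

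Consider any simple closed curve formed by $\sigma$ alone, or by $\sigma$ and one wall. It has the two parts of $Q$ on different sides, so it separates $\Gamma$ from $\Gamma'$. Both clusters are incident to vertices other than $u$ and $v$, so the curve has a vertex on each side. If $u=v$, this makes $u$ a cut vertex of $G$. If $u\neq v$, it shows that $W_0\cup\{\sigma\}$ is reduced, contrary to the maximality of $W_0$. This proves the claim, and $W_0$ has at least $c$ faces.

\paragraph{Components.}
As long as possible, add a wall that joins two different components and crosses neither $S$ nor the current walls. The result is a wall system $W$ with at least $c$ faces. It remains to show that linked vertices $u$ and $v$ lie in the same component of $W$.

Let $U$ be the vertex set of the component containing $u$, and suppose that $v\notin U$. Color a face of the arrangement $S\cup W$ black if it is incident to a vertex of $U$, and white otherwise. Since no further wall can be added, all vertices of $V$ incident to a black face are in $U$. Hence the faces around any vertex of $V$ have the same color, and so do the faces on the two sides of any wall.

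The boundary between black and white therefore lies in the edges of $S$ and avoids $V$. It is a subgraph of the arrangement with even degrees, so it decomposes into simple closed curves. As $u$ is surrounded by black faces and $v$ by white faces, one of these curves separates $u$ from $v$. By Lemma~\ref{lem:color}, it is contained in $X$. But linked vertices lie on the boundary of a common face of $X$, so they are joined by an arc whose interior avoids $X$. This is a contradiction.
\end{proof}

\medskip\noindent\textbf{Proof of Theorems~\ref{thm:rac} and~\ref{thm:main}(a):}
The bounds are clear for drawings without crossings. For a 2-connected drawing with a crossing, take $W$ from Lemma~\ref{lem:manywalls}. Then \eqref{eq:deleted} gives $|D|\leq f-\gamma+1+|W|$, and by Lemma~\ref{lem:fewwalls},
\[
|E|=|E_0|+|S|+|D|\leq (f-\gamma+1)+(3n-6)+(k-1)p .
\]
The first term is at most $2kn$ by Lemma~\ref{lem:potential}. For $k=2$, it is at most $4n-2$ by Lemma~\ref{lem:outer}. We have $p\leq 3n-6$, and $p\leq 2n-4$ if $G$ is triangle-free. Substitution gives all four bounds.

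Each of these bounds has the form $\mu(n-1)-\nu$ with $\nu>0$, and also holds for a single edge. The edges of an arbitrary graph are partitioned into maximal 2-connected subgraphs and bridges, whose vertex numbers $n_i$ satisfy $\sum_i(n_i-1)\leq n-1$. Summing over these parts completes the proof.
\hfill\qed

\section{Lower Bound Constructions}
\label{sec:lower}

For Theorem~\ref{thm:main}(b), we draw infinite graphs that are invariant under two independent translations, with finitely many orbits of vertices and edges. If such a graph has $d$ edge orbits per vertex orbit, then the $n$ vertices closest to the origin induce $dn-O(\sqrt n)$ edges. So we need a $\frac{\pi}{k}$-drawing with $d=5k$, and a bipartite one with $d=4k+1$. As in~\cite{ap}, most edges have short uncrossed end segments, and each direction available for a crossed end segment supplies one more edge per vertex.

\subsection{Disks on a Lattice}

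Choose unit vectors $u_0,\ldots,u_{k-1}$ such that $u_i$ is $u_0$ rotated by $i\pi/k$, and none is parallel to a nonzero vector of $\mathbb{Z}^2$. Let $\lambda_i(z)$ be the signed distance of $z$ from the line $\mathbb{R}u_i$. The vertex set is $\mathbb{Z}^2$. Center a disk of radius $\varepsilon$ at every vertex, where $\varepsilon>0$ is sufficiently small and $2\varepsilon\notin\lambda_i(\mathbb{Z}^2)$ for all $i$.

Fix $i$, and write $\lambda=\lambda_i$. Order the lattice points $z$ with $|\lambda(z)|<8\varepsilon$ by $\langle z,u_i\rangle$. Consecutive values differ by more than $1/2$, so this is also the order in which a line of direction $u_i$ meets their disks. For $|s|<7\varepsilon$, let $\ell(s)$ be the line $\lambda=s$. Let $z(s)$ be the first lattice point after the origin with $|\lambda(z(s))-s|<\varepsilon$; it exists by Kronecker's theorem.

We claim that $z(s)$ takes at least three values on $(-\varepsilon,\varepsilon)$, each on a set containing an interval. This is an instance of the three-gap phenomenon~\cite{Slater}. Let $z^+$ and $z^-$ be the first lattice points after the origin with $0<\lambda(z^+)<2\varepsilon$ and $-2\varepsilon<\lambda(z^-)<0$. Then $z(s)=z^+$ for $s$ close to $\varepsilon$, and $z(s)=z^-$ for $s$ close to $-\varepsilon$. If $\lambda(z^+-z^-)<2\varepsilon$, then either $z^+-z^-$ would contradict the choice of $z^+$, or $z^--z^+$ would contradict the choice of $z^-$. So $\lambda(z^+-z^-)>2\varepsilon$. On the interval $\lambda(z^-)+\varepsilon<s<\lambda(z^+)-\varepsilon$, the point $z(s)$ is neither $z^+$ nor $z^-$, which proves the claim.

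Choose $s_1,s_2,s_3\in(-\varepsilon,\varepsilon)$ with distinct points $z(s_j)$, and choose $s_4\in(3\varepsilon,4\varepsilon)$ and $s_5\in(-7\varepsilon,-6\varepsilon)$. For $j=1,\ldots,5$, draw an edge from the origin to $z(s_j)$ as follows.
\begin{itemize}
\item For $j\leq 3$, the first segment is the radius to the point where $\ell(s_j)$ leaves the disk of the origin. For $j=4,5$, it goes from the origin to $\ell(s_j)$ in direction $u_{i+1}$ or $-u_{i+1}$, with the index taken modulo $k$. It has length $O(\varepsilon)$ and meets no other disk.
\item The middle segment follows $\ell(s_j)$ until it reaches the disk of $z(s_j)$, and the last segment is a radius of that disk.
\end{itemize}
Do this for every $i$, and take all translates by $\mathbb{Z}^2$.

The value $|\lambda_i(z(s_j))|$ is less than $2\varepsilon$ for $j\leq 3$, lies in $(2\varepsilon,5\varepsilon)$ for $j=4$, and lies in $(5\varepsilon,8\varepsilon)$ for $j=5$. No nonzero lattice point is within distance $8\varepsilon$ of two of the lines $\mathbb{R}u_i$. So the $5k$ vectors are pairwise distinct and no two are opposite, and the graph is simple.

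Each of the $2k$ directions $\pm u_i$ is used once at every vertex. For a generic choice of the $5k$ offsets, no middle segment is tangent to a disk, no two segments overlap, and no bend lies on another edge. Inside a disk, all segments emanate from the center, and outside the disks, every segment is parallel to some $u_i$. We obtain a $\frac{\pi}{k}$-drawing with $d=5k$.

\subsection{Bipartite Layers}

Put $\tau=\pi/(3k)$ and $\alpha_i=\tau+i\pi/k$ for $i=0,\ldots,k-1$, so that $\alpha_0=\tau$ and $\alpha_{k-1}=\pi-2\tau$. We first draw one \textbf{layer}: a bipartite graph between two horizontal rows of vertices with unit spacing, invariant under the translation by $(1,0)$. The bottom row is $\mathbb{Z}\times\{0\}$.

\paragraph{Notches and Windows.}
Between any two consecutive vertices of a row, attach a triangle below the row, called a \textbf{notch}. In the bottom row, its angles at the left and right vertex are $\tau/2$ and $3\tau/2$, respectively. In the top row, they are $3\tau/2$ and $\tau/2$. The layer will enter the bottom notches and avoid the top notches.

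The apexes of the top notches cut a horizontal line $\ell_1$ into open unit intervals, the \textbf{windows} of the top vertices. The \textbf{zone} of a vertex is the triangle spanned by the vertex and its window. By the choice of angles, the $k$ rays from a top vertex in the directions $\alpha_i+\pi$ pass through its window.

Let $u=(0,0)$ and $v=(1,0)$. The ray $R$ from $v$ in direction $\pi+\tau$ enters the notch below $uv$. Choose a point $P_0\in R$ in the interior of this notch, so close to $v$ that the line $L$ through $P_0$ in direction $\alpha_1$ separates $u$ from $v$. Choose $Q\in L$ below $P_0$, also in the interior of the notch. The translates of $L$ cut the line $\ell_0\colon y=h$ into unit intervals. Remove a piece of length $\delta<1/k$ from the right end of each. The remaining open intervals are the windows of the bottom vertices, and zones are defined as before. Let $L'$ be $L$ shifted to the left by $\delta/2$, and let $P=L'\cap R$. If first $h>0$ and then $\delta>0$ are chosen small enough, the following hold.
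\begin{itemize}
\item The $k$ rays from a bottom vertex in the directions $\alpha_i$ pass through its window.
\item Both $L$ and $L'$ pass between the zones of $u$ and $v$, and $P$ lies in the interior of the notch.
\item The segment $uQ$ is disjoint from $vP$ and from the part of $L'$ above $P$. (It is disjoint from $vP_0$ and from the part of $L$ above $P_0$, and we only perturb these.)
\end{itemize}

Place the top row so that $\ell_1$ is at height $H$ above $\ell_0$, and the apex $g$ of some top notch lies between $L'$ and $L$. Let $t_1$ and $t_2$ be the vertices whose windows lie immediately to the left and right of $g$. Let $H$ grow, keeping the position of $g$ relative to $L$ fixed. For $i\neq 1$, the line through $g$ in direction $\alpha_i$ meets $\ell_0$ in a point that moves at constant nonzero speed. Since $(k-1)\delta<1$, there are arbitrarily large $H$ for which all these $k-1$ points lie in windows. Fix such an $H$.

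\paragraph{Edges.}
Draw the following edges and their translates. Whenever a middle segment ends in a window, the edge continues straight to the vertex of that window.
\begin{enumerate}
\item For each $i\neq 1$, two edges whose middle segments have direction $\alpha_i$, start in the same bottom window, and reach $\ell_1$ just to the left and just to the right of $g$.
\item Three edges with middle segments of direction $\alpha_1$. The first is $ut_1$, running from the window of $u$ to that of $t_1$. The second is $ut_2$, which goes from $u$ to $Q$ and then along $L$ to $\ell_1$. The third is $vt_1$, which goes from $v$ to $P$ and then along $L'$ to $\ell_1$.
\item For each $i$ and each of the two rows, an edge that leaves a vertex of that row along its ray parallel to $\alpha_i$, and bends between $\ell_0$ and $\ell_1$. Its middle segment is parallel to some $\alpha_j$ with $j\neq i$, and ends in a window of the opposite row.
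\end{enumerate}
These are $2(k-1)+3+2k=4k+1$ orbits. In the first two groups, edges with the same direction $\alpha_i$ are not translates of each other, and their endpoints differ horizontally by $H\cot\alpha_i+O(1)$. In the third group, moving the first bend varies this difference over a range of length $\Omega(H)$. So for large $H$ we can make the graph simple.

Inside a zone, all segments emanate from its vertex. Inside the notch below $uv$, the only crossing is $P_0$, and its angle is $\alpha_1-\alpha_0=\pi/k$. Between $\ell_0$ and $\ell_1$, every segment is parallel to some $\alpha_i$, and there are no crossings elsewhere. A generic choice of the horizontal position of the top row and of the free bends rules out overlaps and bends on other edges.

Finally, reflect the layer in a vertical line, and translate the copy so that its bottom row coincides with the top row of the original. The bottom notches of the copy are the top notches of the original, so the two layers meet only at vertices. Repeating this upward and downward gives a doubly periodic $\frac{\pi}{k}$-drawing with $d=4k+1$. All edges join consecutive rows, so the graph is bipartite. This completes the proof of Theorem~\ref{thm:main}(b).
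\hfill\qed

\subsection{Arbitrary Sets of Angles}

\noindent\textbf{Proof of Theorem~\ref{thm:angles}:}
For $i=1,\ldots,k$, let $u_i$ and $w_i$ be the unit vectors of directions $i\pi/k$ and $i\pi/k+\pi/2$. Take the points $\sum_i x_i\xi_iu_i$ with $x\in\{1,\ldots,k\}^k$ as vertices, where $\xi_1,\ldots,\xi_k>0$ are generic. These $k^k$ points are distinct. The line through a vertex in direction $u_i$ contains exactly the $k$ vertices obtained by varying $x_i$; call them a \textbf{column}. Scale so that every vertex has distance more than $10$ from all other vertices and from the lines of all columns not containing it. Join every two vertices in a common column. This gives $\binom{k}{2}k^k$ edges.

Let $\eta>0$ be small. Choose numbers $h_{rs}\in(1,1+\eta)$ for $1\leq r<s\leq k$, increasing in the lexicographic order of $(s,r)$. Let $v_1,\ldots,v_k$ be a column, ordered in direction $u_i$. The middle segment of $v_rv_s$, for $r<s$, lies on the line of the column translated by $h_{rs}w_i$. The end segments at $v_r$ and $v_s$ have the direction of $w_i$ turned toward $u_i$ by $s\eta$ and by $r\eta$, respectively.

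For small $\eta$, these end segments are close to unit segments of direction $w_i$. So they cross neither other end segments nor middle segments of other columns. The end segment of $v_rv_s$ at $v_s$ is uncrossed. Indeed, a middle segment of the same column with a smaller offset belongs to an edge $v_{r'}v_{s'}$ with $s'<s$, or with $s'=s$ and $r'<r$, and in both cases it stops short of this end segment. The end segment at $v_r$ crosses middle segments at angle $\pi/2-s\eta$. Middle segments cross each other at multiples of $\pi/k$. Altogether there are at most $(k-1)+\lfloor k/2\rfloor<3k/2$ crossing angles.
\hfill\qed

\begin{thebibliography}{99}

\bibitem{AFT}
E.~Ackerman, R.~Fulek, and C.~D. T\'oth.
Graphs that admit polyline drawings with few crossing angles.
\emph{SIAM J. Discrete Math.}, 26(1):305--320, 2012.

\bibitem{ABFK}
P.~Angelini, M.~A. Bekos, H.~F\"orster, and M.~Kaufmann.
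On RAC drawings of graphs with one bend per edge.
\emph{Theoret. Comput. Sci.}, 828--829:42--54, 2020.

\bibitem{ap}
P.~Angelini, M.~A. Bekos, J.~Katheder, M.~Kaufmann, M.~Pfister, and T.~Ueckerdt.
Axis-parallel right angle crossing graphs.
In \emph{Proc. ESA}, 2023. arXiv:2306.17073.

\bibitem{bip}
P.~Angelini, M.~A. Bekos, M.~Kaufmann, M.~Pfister, and T.~Ueckerdt.
Beyond-planarity: Density results for bipartite graphs.
arXiv:1712.09855, 2017.

\bibitem{AFKMT}
K.~Arikushi, R.~Fulek, B.~Keszegh, F.~Mori\'c, and C.~D. T\'oth.
Graphs that admit right angle crossing drawings.
\emph{Comput. Geom.}, 45(4):169--177, 2012.

\bibitem{DEL}
W.~Didimo, P.~Eades, and G.~Liotta.
Drawing graphs with right angle crossings.
\emph{Theoret. Comput. Sci.}, 412(39):5156--5166, 2011.

\bibitem{density}
M.~Kaufmann, B.~Klemz, K.~Knorr, M.~M. Reddy, F.~Schr\"oder, and T.~Ueckerdt.
The density formula: One lemma to bound them all.
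In \emph{Proc. GD}, LIPIcs 320, 2024. arXiv:2311.06193.

\bibitem{Slater}
N.~B. Slater.
Gaps and steps for the sequence $n\theta$ mod $1$.
\emph{Proc. Cambridge Philos. Soc.}, 63:1115--1123, 1967.

\bibitem{Toth}
C.~D. T\'oth.
On RAC drawings of graphs with two bends per edge.
\emph{J. Graph Algorithms Appl.}, 28(2):37--45, 2024. arXiv:2308.02663.

\end{thebibliography}

\end{document}
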